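\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assump}{Assumption}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\He}{\operatorname{He}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{The exact step-size range and worst-case rate of the AB algorithm over directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The AB (Push-Pull) algorithm minimizes an average of locally known convex functions over a directed graph. Xin and Khan proved that it converges geometrically when the step-size $\eta$ is sufficiently small. We determine how small. For every network we identify a threshold $t^*$ with the following property. On strongly convex problems with $\beta$-Lipschitz gradients, the algorithm always converges geometrically if $\eta\beta<t^*$, and it has a nonconstant periodic orbit on some problem if $\eta\beta>t^*$. We also characterize the exact worst-case rate for every step-size and condition number. Below the threshold, and for large condition number, this is the rate on an isotropic quadratic. Finally, we give an explicit step-size and rate that are optimal up to absolute constants in all the network parameters at once.

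\medskip\noindent\textbf{Keywords:} distributed optimization, directed graphs, gradient tracking, multipliers.
\end{abstract}

\section{Introduction}
In this paper, we consider $n$ agents that communicate over a directed graph and minimize the average of functions $f_i$, each known to one agent only. With doubly-stochastic weights, gradient tracking \cite{xu,quli,nos} solves smooth, strongly convex problems at a geometric rate. Its dependence on the condition number $\kappa$ and on the spectral gap is now well understood \cite{kls,ay,tcx}. Such weights may be unavailable on a directed graph, and the first fast methods compensated by learning a Perron vector \cite{nos}. Xin and Khan \cite{xk}, and independently Pu, Shi, Xu and Nedi\'c \cite{psxn}, showed that this is unnecessary. It suffices to mix the iterates with a row-stochastic matrix $A$ and the gradient estimates with a column-stochastic matrix $B$.

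The main theorem of \cite{xk} proves geometric convergence of this AB algorithm for a small step-size. The step-size it allows shrinks like $1/\kappa$, so on a fixed network it guarantees no better than $O(\kappa^2\log(1/\epsilon))$ iterations. Its constants involve unspecified norms. Later analyses cover time-varying graphs \cite{nnn}, Polyak--{\L}ojasiewicz objectives \cite{llp}, and stochastic nonconvex problems with explicit network constants \cite{lly,yp}. All of these give sufficient conditions on the step-size. To our knowledge, neither the admissible range of step-sizes nor the true worst-case rate has been determined over directed graphs.

We determine both. Let $\eta$ be the step-size, $\alpha$ and $\beta$ the strong-convexity and Lipschitz constants, and $c=n\pi_r^\top\pi_c$, where $\pi_r,\pi_c$ are the Perron vectors of $A,B$.
\begin{itemize}
\item There is a threshold $t^*=t^*(A,B)$, given by a frequency-domain inequality. For $\eta\beta<t^*$, the algorithm needs $O(\kappa\log(1/\epsilon))$ iterations, even if only the average function is strongly convex. For $\eta\beta>t^*$, it can cycle forever (Theorem~\ref{th1}).
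\item For $\eta\beta<t^*$ and small $\alpha$, the worst-case rate equals an explicit eigenvalue, $1-\eta c\alpha+O(\alpha^2)$. With the best step-size it is $1-(ct^*+o(1))/\kappa$ (Corollary~\ref{cor}). Theorem~\ref{th2} characterizes the exact rate for all $\eta$ and $\alpha<\beta$.
\item Suppose $\|A^k-A_\infty\|\le K_A\sigma_A^k$ and $\|B^k-B_\infty\|\le K_B\sigma_B^k$. Then an explicit step-size gives
\[
O\Big(\frac{K_AK_B\,\kappa}{c\,(1-\sigma_A)(1-\sigma_B)}\log\frac1\epsilon\Big)
\]
iterations. In terms of these six parameters, no step-size does better by more than an absolute constant (Theorems~\ref{th3} and~\ref{th4}).
\end{itemize}
Section~\ref{s2} describes the algorithm and the threshold and relates them to earlier work. Section~\ref{s3} contains the analysis, Section~\ref{s4} gives examples, and Section~\ref{s5} concludes.

\textbf{Basic Notation:} We write $\|\cdot\|$ for the Euclidean and spectral norms, $\He Y=(Y+Y^*)/2$, and $J=\one\one^\top/n$. A matrix $Y$ acts on stacked vectors in $\R^p$ as $Y\otimes I_p$. The letter $z$ denotes both a complex variable and the shift $(za)(k)=a(k+1)$. Sequences defined for $k\ge0$ are extended by zero. For $\rho>0$, we set $\ip{a,b}_\rho=\sum_k\rho^{-2k}a(k)^\top b(k)$, with norm $\|\cdot\|_\rho$. The adjoint of $z$ is $\rho^2z^{-1}$, and Parseval's identity holds on $|z|=\rho$. Constants $C$ may change from line to line. They never depend on $p$, on the particular functions, on the initial state, or on time.

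\section{Algorithm and Step-Size Threshold}\label{s2}
The $n\ge2$ agents solve
\[
\text{P1:}\qquad \min_{x\in\R^p}\ F(x)=\frac1n\sum_{i=1}^nf_i(x).
\]
\begin{assump}\label{a1}
The graph is strongly connected and has all self-loops. The matrix $A$ is row-stochastic, $B$ is column-stochastic, and both are positive exactly on the edges.
\end{assump}
\begin{assump}\label{a2}
Each $f_i$ is convex with $\beta$-Lipschitz gradient, and $F$ is $\alpha$-strongly convex.
\end{assump}
\begin{assump}\label{a3}
Each $f_i$ is $\alpha$-strongly convex with $\beta$-Lipschitz gradient.
\end{assump}
Assumption~\ref{a1} is in force throughout. Assumption~\ref{a3} is the one made in \cite{xk}, and it implies Assumption~\ref{a2}. Let $x^*$ be the minimizer and $\kappa=\beta/\alpha$. We have $A^k\to A_\infty=\one\pi_r^\top$ and $B^k\to B_\infty=\pi_c\one^\top$, with positive probability vectors $\pi_r,\pi_c$. Note that $A_\infty B_\infty=cJ$.

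\textbf{Algorithm description:} Let $\nabla f(k)$ stack the gradients $\nabla f_i(x_i(k))$. From any $x(0)$, and with $y(0)=\nabla f(0)$, the algorithm of \cite{xk} is
\begin{equation}\label{alg}
x(k+1)=Ax(k)-\eta y(k),\qquad y(k+1)=B\big(y(k)+\nabla f(k+1)-\nabla f(k)\big).
\end{equation}
Put $e_i=x_i-x^*$, $u_i=\nabla f_i(x_i)-\nabla f_i(x^*)$, and $s=y-Bu$. Then $\one^\top s=0$, and the error $X=(e,s)$ satisfies
\begin{equation}\label{state}
X(k+1)=\cA X(k)+\cB u(k),\qquad
\cA=\begin{bmatrix}A&-\eta I\\0&B\end{bmatrix},\quad
\cB=\begin{bmatrix}-\eta B\\B(B-I)\end{bmatrix},
\end{equation}
with $e=\cC X$ and $\cC=[\,I\ \ 0\,]$. We always regard $\cA$ as acting on $\R^n\times\one^\perp$. Conversely, take any solution of \eqref{state} with $\one^\top s(0)=0$, $u_i=\nabla g_i(e_i)$ and $\nabla g_i(0)=0$. It is a run of \eqref{alg} with $f_i(x)=g_i(x)+[s(0)+(B-I)u(0)]_i^\top x$.

The transfer matrix from $u$ to $e$ is $-\eta G$, where
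\begin{align}
G(z)&=(z-1)(zI-A)^{-1}(zI-B)^{-1}B=\frac{cJ}{z-1}+H(z),\label{G}\\
H&=A_\infty R_BB+R_AB_\infty+(z-1)R_AR_BB.\label{H}
\end{align}
Here $R_A(z)=\sum_{k\ge0}(A^k-A_\infty)z^{-k-1}$, and $R_B$ is defined likewise. For $\theta\ge0$, let $\cA_\theta=\cA+\theta\cB\cC$, and let $\lambda_\theta$ be its spectral radius. With $w=u-\theta e$, Eq.~\eqref{state} reads $X(k+1)=\cA_\theta X(k)+\cB w(k)$. The transfer matrix from $w$ to $e$ is $-\eta G_\theta$, where $G_\theta=(I+\eta\theta G)^{-1}G$, and
\begin{equation}\label{det}
\det(zI-\cA_\theta)=\det(zI-\cA)\det\big(I+\eta\theta G(z)\big).
\end{equation}

The \emph{worst-case rate} $\rho^*=\rho^*(\eta,\alpha,\beta)$ is the infimum of the $\rho>0$ for which there is a $C$ with $\|X(k)\|\le C\rho^k\|X(0)\|$, for all $k$, $p$, $x(0)$ and all functions satisfying Assumption~\ref{a3}. Taking $g_i=\theta\|x\|^2/2$ shows that
\begin{equation}\label{quad}
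\rho^*\ge\lambda_\theta\qquad(\alpha\le\theta\le\beta).
\end{equation}

\textbf{The threshold:} A \emph{multiplier} is a diagonal matrix $M(z)$ whose entries are finite sums
\[
M_i(z)=m_{i0}+\sum_{j\in\mathbb Z\setminus\{0\}}m_{ij}(1-z^j),\qquad m_{i0},\,m_{ij}\ge0 .
\]
We define $t^*$ as the supremum of the $t>0$ for which some multiplier with $M(1)=I$ satisfies, for some $\epsilon>0$,
\begin{equation}\label{fdi}
\He\big[M(z)(I+tG(z))\big]\succeq\epsilon I\qquad(|z|=1,\ z\ne1).
\end{equation}
For fixed $t$, this is a convex condition on the $m_{ij}$. Since $\He M\succeq I$, a multiplier that works for $t$ works for every smaller $t$. On the unit circle $\Re(z-1)^{-1}=-1/2$, so the left side of \eqref{fdi} extends continuously to $z=1$.

\textbf{Relation with existing work:} The closest sharp result is due to Tian, Chai and Xu \cite{tcx}. They find the optimal worst-case rates of two gradient tracking methods over all \emph{symmetric} weights with a given spectral gap, by diagonalizing the weights and applying the small-gain theorem. Here $A$ and $B$ need not commute or be normal, and the answer is obtained for each individual network.

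Our multipliers are those of O'Shea, Zames and Falb \cite{zf}. They were brought to optimization in \cite{lrp}, and their noncausal form for rates appears in \cite{freeman}. Kharitenko and Scherer \cite{ks} proved that, for a stable linear system in feedback with one nonlinearity of arbitrary dimension, the multiplier test is necessary for a uniformly bounded gain. Theorem~\ref{th2} is a version of that principle for rates, and it rests on the same idea of duality. Cycles built from roots of unity appear in \cite{sc,ks,gtd}; see \cite{pt,ps} for recent related work on centralized momentum methods. Theorem~\ref{th1} requires more than this. The matrix $G$ has a pole on the unit circle, the estimates must be uniform in $\kappa$, and we need an exact cycle on a strongly convex problem. Lemmas~\ref{energy} and~\ref{periodic} address these points.

\textbf{Remarks:} The cycles in Theorem~\ref{th1} live in a dimension $p$ that we do not bound, and in fixed dimension multiplier tests can be conservative \cite{kh}. The examples of Section~\ref{s4} use only $p=1$. All our lower bounds concern the algorithm \eqref{alg}; accelerated push-sum methods have a better dependence on $\kappa$ \cite{sspy}.

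\section{Convergence Analysis}\label{s3}
We use the standard inequality \cite[Theorem 2.1.5]{nesterov} for a convex $g$ with $b$-Lipschitz gradient:
\begin{equation}\label{coco}
g(x')\ge g(x)+\nabla g(x)^\top(x'-x)+\tfrac1{2b}\|\nabla g(x')-\nabla g(x)\|^2 .
\end{equation}

\subsection{Auxiliary relations}
We begin by separating the slow mode from the rest of the dynamics.

\begin{lem}\label{slow}
Fix $\eta$, and fix $\sigma<1$ larger than the moduli of all eigenvalues of $A$ and $B$ other than $1$. For all small $\theta\ge0$, the number $\lambda=\lambda_\theta=1-\eta c\theta+O(\theta^2)$ is a simple eigenvalue of $\cA_\theta$, and
\[
G_\theta(z)=\frac{rl^\top}{z-\lambda}+H_\theta(z).
\]
The vectors $r,l$ are positive, $H_\theta$ is analytic for $|z|\ge\sigma$, and all three are continuous in $\theta$. At $\theta=0$, we have $r=\one$, $l=(c/n)\one$ and $H_0=H$. Every solution of $X(k+1)=\cA_\theta X(k)+\cB w(k)$ satisfies
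\begin{gather}
e=r\xi-\eta H_\theta w+d,\qquad \xi(k+1)=\lambda\xi(k)-\eta\,l^\top w(k),\label{dec}\\
\|X(k)\|\le C\Big(\|\xi(k)\|+\sigma^k\|X(0)\|+\sum_{j<k}\sigma^{k-j}\|w(j)\|\Big),\label{rest}
\end{gather}
where $\xi(k)\in\R^p$, $\|\xi(0)\|\le C\|X(0)\|$ and $\|d(k)\|\le C\sigma^k\|X(0)\|$.
\end{lem}
\begin{proof}
The block-triangular matrix $\cA$ has the simple eigenvalue $1$, with eigenvector $(\one,0)$, and its other eigenvalues lie in $|z|<\sigma$. For small $\theta$, this eigenvalue and its right and left eigenvectors $R,L$, normalized by $L^\top R=1$, are real and analytic in $\theta$. The other eigenvalues stay in $|z|<\sigma$. Put $\xi=L^\top X$, $r=\cC R$ and $l^\top=-L^\top\cB/\eta$. Splitting $X$ by the spectral projector $RL^\top$ gives \eqref{dec} and \eqref{rest}. At $\theta=0$, comparison with \eqref{G} gives $rl^\top=cJ$, and $d\lambda/d\theta=L^\top\cB\cC R=-\eta\,l^\top r=-\eta c$.
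\end{proof}

For $\theta=0$, the slow mode performs an inexact gradient descent.

\begin{lem}\label{descent}
Under Assumption~\ref{a2}, take $\theta=0$ in Lemma~\ref{slow} and put $\zeta=\one\xi$. Then
\[
\|\zeta(k+1)\|^2\le(1-\eta c\alpha)\|\zeta(k)\|^2+\eta c\Big(\beta\|e(k)-\zeta(k)\|^2-\big(\tfrac1\beta-\eta c\big)\|u(k)\|^2\Big).
\]
\end{lem}
\begin{proof}
Let $g(e)=\sum_i[f_i(x^*+e_i)-f_i(x^*)-\nabla f_i(x^*)^\top e_i]$, so that $u=\nabla g(e)$. By \eqref{coco}, $g(e)\le u^\top e-\|u\|^2/(2\beta)$. Hence
\[
\tfrac\alpha2\|\zeta\|^2\le g(\zeta)\le g(e)+u^\top(\zeta-e)+\tfrac\beta2\|e-\zeta\|^2\le u^\top\zeta-\tfrac1{2\beta}\|u\|^2+\tfrac\beta2\|e-\zeta\|^2 .
\]
Now expand the square of $\zeta(k+1)=\zeta(k)-\eta cJu(k)$ and use $J\zeta=\zeta$.
\end{proof}

The next lemma is the classical positivity property of multipliers, in a finite-horizon form.

\begin{lem}\label{mult}
Let $M$ be a multiplier with $M_i(\rho^2)>0$ for all $i$. Let each $g_i$ be convex, with $\nabla g_i(0)=0$ and with gradient Lipschitz constant less than $b$. Given a sequence $e$, put $w_i(k)=\nabla g_i(e_i(k))$ and $v=e-w/b$. For each $K$, there is a sequence $\tilde w$, equal to $w$ for $k\le K$, such that
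\[
\sum_{k>K}\rho^{-k}\|\tilde w(k)\|\le C\|\tilde w\|_\rho<\infty,\qquad \ip{\tilde w_i,M_i\tilde v_i}_\rho\ge0\quad\text{for all }i.
\]
Here $\tilde v$ is any sequence that equals $v$ for $k\le K$ and has $\rho^{-k}\tilde v(k)$ bounded.
\end{lem}
\begin{proof}
We drop the index $i$. The map $e\mapsto v$ is a bijection with Lipschitz inverse, so $w=\Psi(v)$ for a Lipschitz map $\Psi$ with $\Psi(0)=0$. Put $h(v)=g(e)-g(0)-\|w\|^2/(2b)$. Inequality \eqref{coco} becomes $h(v')\ge h(v)+\Psi(v)^\top(v'-v)$. In particular, $0\le h(v)\le\Psi(v)^\top v$. For any $\hat v$ with $\|\hat v\|_\rho<\infty$, put $S=\sum_k\rho^{-2k}h(\hat v(k))\ge0$. Summing the inequalities gives
\[
\ip{\Psi(\hat v),\hat v}_\rho\ge S,\qquad\ip{\Psi(\hat v),(1-z^j)\hat v}_\rho\ge(1-\rho^{2j})S .
\]
Therefore $\ip{\Psi(\hat v),M\hat v}_\rho\ge M(\rho^2)S\ge0$.

On $|z|=\rho$, we have $\Re M(z)\ge M(\rho)\ge\frac12(M(1)+M(\rho^2))>0$, so $M$ has winding number zero. Thus $M(z)=Q(z)P(z^{-1})$ for real polynomials $P,Q$, where $Q(z)\neq0$ for $|z|\le\rho$ and $P(z^{-1})\ne0$ for $\rho\le|z|\le\infty$. The filters $\bar P=P(z^{-1})$ and $\bar Q=Q(\rho^2z^{-1})$ are causal, have all their zeros in $|z|<\rho$, and satisfy $\ip{a,Ma'}_\rho=\ip{\bar Qa,\bar Pa'}_\rho$.

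Continue $w$ beyond time $K$ to $\tilde w$ by the recursion $(\bar Q\tilde w)(k)=0$ for $k>K$. Continue $v$ to $\hat v$ by $(\bar P\hat v)(k)=0$ for $k>K$. Both continuations decay geometrically relative to $\rho^k$, which gives the tail bound. By causality,
\[
\ip{\tilde w,M\tilde v}_\rho=\sum_{k\le K}\rho^{-2k}(\bar Qw)(k)^\top(\bar Pv)(k)=\ip{\Psi(\hat v),M\hat v}_\rho\ge0.\qedhere
\]
\end{proof}

We now apply Lemma~\ref{mult} on the circle that passes through the slow pole. A diagonal scaling makes the residue symmetric, and the contribution of the pole then telescopes.

\begin{lem}\label{energy}
Let $\eta\beta<t^*$. For all small $\theta\ge0$, the following holds with $\lambda=\lambda_\theta$. If Assumption~\ref{a2} holds and each $f_i-\theta\|\cdot\|^2/2$ is convex, then $w=u-\theta e$ satisfies
\[
\|w\|_\lambda+\sup_k\lambda^{-k}\|X(k)\|\le C\|X(0)\|.
\]
Neither $C$ nor the range of $\theta$ depends on $\alpha$.
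\end{lem}
\begin{proof}
Choose $b>\beta$ and $M$ such that \eqref{fdi} holds with $t=\eta b$. For small $\theta$, we have $M_i(\lambda)>0$ and $M_i(\lambda^2)>0$. Define
\[
D=\operatorname{diag}\Big(\frac{l_i}{r_iM_i(\lambda)}\Big),\qquad N(z)=\frac{M(z)-M(\lambda)}{z-\lambda},
\]
so that $DM(z)r=l+(z-\lambda)DN(z)r$. On $|z|=\lambda$, we have $\Re(z-\lambda)^{-1}=-1/(2\lambda)$. Hence $DM(\eta G_\theta+I/b)$ has the same Hermitian part there as
\[
\Phi=-\frac{\eta}{2\lambda}ll^\top+\eta DNrl^\top+DM(\eta H_\theta+I/b).
\]
This matrix is jointly continuous in $(\theta,z)$, and $D=(c/n)I$ at $\theta=0$. By \eqref{fdi}, there is an $\epsilon>0$ with $\He\Phi\succeq\epsilon I$ on $|z|=\lambda$ for all small $\theta$.

Fix $K$, and take $\tilde w$ from Lemma~\ref{mult} with $\rho=\lambda$. Let $\tilde\xi$ solve the recursion in \eqref{dec} with input $\tilde w$ and $\tilde\xi(0)=\xi(0)$. Put $\tilde v=r\tilde\xi-(\eta H_\theta+I/b)\tilde w+d$. Then $\tilde v$ equals $e-w/b$ for $k\le K$, and $\lambda^{-k}\tilde\xi(k)$ converges to some $\xi_\infty$. Squaring the recursion and summing gives
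\[
\ip{\tilde w,l\tilde\xi}_\lambda=\frac{\lambda}{2\eta}\big(\|\xi(0)\|^2-\|\xi_\infty\|^2\big)+\frac{\eta}{2\lambda}\|l^\top\tilde w\|_\lambda^2 .
\]
Also $(z-\lambda)\tilde\xi=-\eta l^\top\tilde w+\xi(0)\delta_{-1}$, where $\delta_{-1}$ is the unit impulse at time $-1$. Therefore
\[
0\le\ip{\tilde w,DM\tilde v}_\lambda=\frac{\lambda}{2\eta}\big(\|\xi(0)\|^2-\|\xi_\infty\|^2\big)-\ip{\tilde w,\Phi\tilde w}_\lambda+\ip{\tilde w,DNr\xi(0)\delta_{-1}+DMd}_\lambda .
\]
The second term is at most $-\epsilon\|\tilde w\|_\lambda^2$, and the third is at most $C\|\tilde w\|_\lambda\|X(0)\|$. Hence $\|\tilde w\|_\lambda+\|\xi_\infty\|\le C\|X(0)\|$. The tail bound of Lemma~\ref{mult} gives $\lambda^{-K-1}\|\xi(K+1)\|\le\|\xi_\infty\|+C\|\tilde w\|_\lambda$. Since $K$ is arbitrary, \eqref{rest} completes the proof.
\end{proof}

For the converse results, we need two standard facts. The first is smooth convex interpolation \cite{thg}.

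\begin{lem}\label{interp}
Let finitely many triples $(v_k,w_k,h_k)\in\R^p\times\R^p\times\R$ satisfy $h_j\ge h_k+w_k^\top(v_j-v_k)$ for all $j,k$. Then there is a convex $g$ with $b$-Lipschitz gradient such that $\nabla g(v_k+w_k/b)=w_k$ for all $k$.
\end{lem}
\begin{proof}
The function $h(v)=\max_k[h_k+w_k^\top(v-v_k)]$ has $w_k\in\partial h(v_k)$. Take its Moreau envelope $g(x)=\min_v[h(v)+\frac b2\|x-v\|^2]$.
\end{proof}

\begin{lem}\label{alt}
Let $\mathcal Q$ be a family of continuous real functions on a compact metric space $\Omega$. Either some finite nonnegative combination of them is positive on $\Omega$, or some probability measure $\mu$ satisfies $\int q\,d\mu\le0$ for all $q\in\mathcal Q$.
\end{lem}
\begin{proof}
If the cone generated by $\mathcal Q$ misses the open cone of positive functions, separate the two cones and apply the Riesz representation theorem.
\end{proof}

The last lemma is the source of the cycles. Let $T_b=\eta G+I/b$. For a finite measure $\Sigma$ on the unit circle with positive semidefinite $n\times n$ values, define
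\[
\varphi_i^b(j;\Sigma)=\Re\int(z^j-1)\big[T_b(z)\Sigma(dz)\big]_{ii},\qquad
\psi_i(j;\Sigma)=\Re\int(1-z^j)\,\Sigma_{ii}(dz)\ge0 .
\]
The first integrand is extended to $z=1$ by continuity. Increasing $b$ creates slack:
\begin{equation}\label{slack}
\varphi_i^{b'}=\varphi_i^b+(1/b-1/b')\,\psi_i .
\end{equation}

\begin{lem}\label{periodic}
If $\eta b_1>t^*$, there are an integer $N$ and a nonzero $\Sigma$, supported on $\{z^N=1,\ z\ne1\}$, such that $\varphi_i^{b_1}(j;\Sigma)\ge0$ for all $i$ and $j$.
\end{lem}
\begin{proof}
Fix $b_0$ with $t^*/\eta<b_0<b_1$.

\emph{Step 1: a measure with no mass at $z=1$.} On $\Omega=\{(z,a):|z|=1,\ a\in\mathbb C^n,\ \|a\|=1\}$, consider
\[
q_0=\Re\,a^*T_{b_0}(z)a,\qquad q_{ij}=\Re\big[(1-z^j)\,\bar a_i\,(T_{b_0}(z)a)_i\big].
\]
These extend continuously to $z=1$. If a nonnegative combination were positive, we could slightly increase the coefficient of $q_0$ and normalize it to one. This would give \eqref{fdi} with $t=\eta b_0>t^*$. So Lemma~\ref{alt} provides a measure $\mu$.

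As $j\to-\infty$, the functions $j^{-1}\sum_iq_{ij}$ are uniformly bounded and have nonnegative integrals. They tend to $0$ where $z\neq1$, and they equal $-\eta c\|Ja\|^2$ where $z=1$. Hence $Ja=0$ almost everywhere on $\{z=1\}$. At such points $q_{ij}=0$. Moreover $a^*H(1)a=0$ by \eqref{H}, so $q_0=1/b_0>0$ there. Thus $\mu$ is not concentrated on $\{z=1\}$, and removing that part leaves each $\int q_{ij}\,d\mu$ unchanged. After removing it, $\Sigma(dz)=\int_a aa^*\mu(dz,da)$ is nonzero and has $\varphi_i^{b_0}(j;\Sigma)\ge0$ for all $i,j$.

\emph{Step 2: smoothing.} Call agent $i$ \emph{periodic} if $\psi_i(j;\Sigma)=0$ for some $j\neq0$, that is, if $\Sigma_{ii}$ is supported on $\{z^j=1\}$. Let $L\ge1$ be a common multiple of one such $j$ for each periodic agent. Write $\Sigma=\Sigma_0+\Sigma_1$, where $\Sigma_0$ is the restriction to $\{z^L=1\}$. If every agent is periodic, then $\Sigma_1=0$ and we are done. Otherwise we modify only $\Sigma_1$. For a periodic agent $i$, row and column $i$ of $\Sigma_1$ vanish and will remain zero, so $\varphi_i$ will not change.

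Let $\Lambda(t)=\int z^t\,\Sigma_1(dz)$. For $0<\tau<1$, let $\Sigma^\tau$ be the convolution of $\Sigma_1$ with the Poisson kernel. It has moments $\tau^{|t|}\Lambda(t)$ and the analytic density $S(z)=\sum_t\tau^{|t|}\Lambda(t)z^{-t}\succeq0$. We claim that, for $\tau$ close to $1$, there is an $m>0$ such that
\begin{equation}\label{strict}
\varphi_i^{b_1}(j;\Sigma_0+\Sigma^\tau)\ge m\qquad\text{for all nonperiodic $i$ and all $j\ne0$.}
\end{equation}

Fix a nonperiodic $i$, and note that $\nu=\Lambda_{ii}(0)>0$. Write $T_{b_0}=\eta cJ/(z-1)+W(z)$, where $W(z)=\sum_{t\ge0}W_tz^{-t}$ has geometrically decaying coefficients. Then
\[
\varphi_i^{b_0}(j;\Sigma_1)=\mathsf p(j)+\mathsf w(j)-\mathsf w(0),
\]
where $\mathsf p(0)=0$, $\mathsf p(t+1)-\mathsf p(t)=\eta c\Re[J\Lambda(t)]_{ii}$, and $\mathsf w(j)=\Re\sum_{t\geq0}[W_t\Lambda(j-t)]_{ii}$. The sequence $\mathsf w$ is bounded. Passing to $\Sigma^\tau$ replaces $\mathsf w(j)$ by $\tau^{|j|}\mathsf w(j)+O(1-\tau)$, uniformly in $j$. By summation by parts, it replaces $\mathsf p(j)$ by the convex combination
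\[
\sum_t\omega_t\,\mathsf p(t)=
\begin{cases}
\sum_{t=1}^{j-1}(1-\tau)\tau^{t-1}\mathsf p(t)+\tau^{j-1}\mathsf p(j),&j>0,\\[2pt]
\sum_{t=0}^{|j|-1}(1-\tau)\tau^{t}\mathsf p(-t)+\tau^{|j|}\mathsf p(j),&j<0.
\end{cases}
\]
Let $\varphi_0(j)=\varphi_i^{b_0}(j;\Sigma_0)$, which is $L$-periodic. We obtain
\begin{equation}\label{mix}
\varphi_i^{b_0}(j;\Sigma_0+\Sigma^\tau)=\sum_t\omega_t\big[\varphi_0(j)+\mathsf p(t)-\mathsf w(0)\big]+\tau^{|j|}\mathsf w(j)+O(1-\tau).
\end{equation}
For $t=j$, the bracket is at least $-\mathsf w(j)$. Since $\omega_j=\tau^{|j|}+O(1-\tau)$, this cancels the term $\tau^{|j|}\mathsf w(j)$ up to $O(1-\tau)$. For $t\neq j$, choose $t'\in[t,t+L)$ with $t'\equiv j\pmod L$. Since $\varphi_i^{b_0}(t';\Sigma)\ge0$, the bracket is at least $-E(t)$, where
\[
E(t)=\mathsf p(t')-\mathsf p(t)+\mathsf w(t')=\Re\int z^t\big[Y_{t'-t}(z)\Sigma_1(dz)\big]_{ii}
\]
and $Y_k(z)=\eta cJ(1+\dots+z^{k-1})+z^kW(z)$.

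The bounded function $Y_{t'-t}$ is the same for all $t$ in one residue class modulo $L$. The averages of $1,z^L,z^{2L},\dots$ tend to zero $\Sigma_1$-almost everywhere. By dominated convergence, for each $\delta>0$ there is a $C_\delta$ such that $|\sum_{t\in\mathcal I}E(t)|\le\delta|\mathcal I|+C_\delta$ for every integer interval $\mathcal I$ and every $j$. The weights $\omega_t$, $t\ne j$, are monotone, are at most $1-\tau$, and sum to at most $1-\tau^{|j|}$. Summing by parts in \eqref{mix} therefore gives
\[
\varphi_i^{b_0}(j;\Sigma_0+\Sigma^\tau)\ge-\delta(1-\tau^{|j|})-C'(1-\tau),
\]
with $C'$ independent of $j$ and $\tau$. On the other hand, $\psi_i(j;\Sigma^\tau)\ge\nu(1-\tau^{|j|})$. Taking $2\delta=(1/b_0-1/b_1)\nu$ and using \eqref{slack}, we get
\[
\varphi_i^{b_1}(j;\Sigma_0+\Sigma^\tau)\ge\delta(1-\tau^{|j|})-C'(1-\tau).
\]
Fix an integer $j_0>C'/\delta$. For $\tau$ near $1$, the right side has a positive lower bound on $|j|\ge j_0$. For each $0<|j|<j_0$, the left side tends as $\tau\to1$ to $\varphi_i^{b_1}(j;\Sigma)$. This limit is positive by \eqref{slack}, because $i$ is nonperiodic. This proves \eqref{strict}, and we now fix $\tau$.

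\emph{Step 3: sampling.} For a multiple $N$ of $L$, let $\Sigma^{(N)}$ put mass $S(z)/N$ at each $z\ne1$ with $z^N=1$. Fix a nonperiodic $i$, and write $\phi(j)=\varphi_i^{b_1}(j;\Sigma^\tau)$. The increments $\Delta(t)=\phi(t+1)-\phi(t)$ are the real parts of the Fourier coefficients of the analytic function $[(z-1)T_{b_1}S]_{ii}$. So $\phi(j)$ converges geometrically to limits $\phi_\pm$ as $j\to\pm\infty$. For $\Sigma^{(N)}$, the corresponding increments are $\sum_k\Delta(t+kN)-(\phi_+-\phi_-)/N$. Hence, uniformly for $0<\pm j\le N/2$,
\[
\varphi_i^{b_1}(j;\Sigma^{(N)})=\phi(j)-\frac jN(\phi_+-\phi_-)+o(1)=\Big(1-\frac{|j|}N\Big)\phi(j)+\frac{|j|}N\phi_\mp+o(1).
\]
By \eqref{strict} and $L$-periodicity, both $\varphi_i^{b_1}(j;\Sigma_0)+\phi(j)$ and $\varphi_i^{b_1}(j;\Sigma_0)+\phi_\mp$ are at least $m$. For large $N$, the measure $\Sigma_0+\Sigma^{(N)}$ thus has $\varphi_i^{b_1}(j)>0$ for $0<|j|\le N/2$. By $N$-periodicity in $j$, it has all the required properties.
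\end{proof}

\subsection{Main results}
We first show that $t^*$ is the exact threshold.

\begin{theorem}\label{th1}
\begin{enumerate}
\item[(i)] If $\eta\beta<t^*$, there is a $C=C(A,B,\eta,\beta)$ such that, under Assumption~\ref{a2},
\[
\|X(k)\|\le C\exp(-\alpha k/C)\,\|X(0)\|\qquad\text{for all }k.
\]
\item[(ii)] If $\eta\beta<t^*$, there is an $\alpha_0=\alpha_0(A,B,\eta,\beta)>0$ such that
\[
\rho^*(\eta,\alpha,\beta)=\lambda_\alpha=1-\eta c\alpha+O(\alpha^2)\qquad(0<\alpha\le\alpha_0).
\]
\item[(iii)] If $\eta\beta>t^*$, there are $p$, $\alpha>0$, functions satisfying Assumption~\ref{a3}, and an $x(0)$ for which the iterates $x(k)$ of \eqref{alg} are periodic and not constant.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Lemma~\ref{energy} with $\theta=0$ gives $\sum_k\|u(k)\|^2\le C\|X(0)\|^2$. By \eqref{dec}, the same bound holds for $\sum_k\|e(k)-\zeta(k)\|^2$. Summing Lemma~\ref{descent} gives $\alpha\sum_k\|\zeta(k)\|^2\le C\|X(0)\|^2$. Since $\alpha\le\beta$, Eq.~\eqref{rest} yields $\alpha\sum_k\|X(k)\|^2\le C\|X(0)\|^2$. Lemma~\ref{energy}, restarted at time $j$, also gives $\|X(k)\|\le C\|X(j)\|$ for $j\le k$. Together these imply $\alpha k\|X(k)\|^2\le C\|X(0)\|^2$. Restarting again, the error is halved every $\lceil4C/\alpha\rceil$ iterations, and (i) follows.

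(ii) Lemma~\ref{energy} with $\theta=\alpha$ gives $\rho^*\le\lambda_\alpha$, and \eqref{quad} gives the reverse inequality.

(iii) Choose $t^*/\eta<b_1<b<\beta$, and take $\Sigma$ and $N$ from Lemma~\ref{periodic}. For each pair $(i,j)$, there are two cases. If $\psi_i(j;\Sigma)>0$, then $\varphi_i^b(j;\Sigma)>0$ by \eqref{slack}. Otherwise $z^j-1$ annihilates column $i$ of $\Sigma$, so $\varphi_i^b(j;\Sigma)=0$ whatever matrix is put in place of $G$. There are finitely many $j$ modulo $N$, and $G_\alpha\to G$ on the support of $\Sigma$ as $\alpha\to0$. So we can fix $0<\alpha\le\beta-b$ such that all the inequalities $\varphi_i^b\ge0$ remain true with $G_\alpha$ in place of $G$.

Factor $\Sigma(\{z\})=a_za_z^*$ with $a_z\in\mathbb C^{n\times n}$, and put
\[
\hat x_z=-\eta G_\alpha(z)a_z,\qquad\hat u_z=a_z+\alpha\hat x_z,\qquad\hat y_z=(z-1)(zI-B)^{-1}B\hat u_z .
\]
Then $\hat x_z=-\eta G(z)\hat u_z$. Let $w_i(k)$, $x_i(k)$, $u_i(k)$, $y_i(k)$ list, over all $z$ in the support, the $i$th rows of $z^ka_z$, $z^k\hat x_z$, $z^k\hat u_z$, $z^k\hat y_z$. We regard them as real vectors of dimension $p\le2nN$. These $N$-periodic sequences satisfy \eqref{alg} with $u$ in place of $\nabla f$.

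With $v=x-w/b$, the inner product $w_i(k)^\top(v_i(k)-v_i(k+j))$ is exactly the modified $\varphi_i^b(j;\Sigma)$, so it is nonnegative. Lemma~\ref{interp}, with all $h_k=0$, gives convex functions $g_i$ with $b$-Lipschitz gradients and $\nabla g_i(x_i(k))=w_i(k)$. The functions
\[
f_i(x)=g_i(x)+\tfrac\alpha2\|x\|^2+\big(y_i(0)-u_i(0)\big)^\top x
\]
satisfy Assumption~\ref{a3}. They have $\nabla f(0)=y(0)$ and the same gradient differences as $u$. Thus $(x,y)$ is a run of \eqref{alg}. The sequence $w$ is not constant and is a function of $x$, so $x$ is not constant.
\end{proof}

This determines the best tuning of the algorithm on each network, including the leading constant.

\begin{cor}\label{cor}
We have $0<t^*<\infty$ and $\displaystyle\lim_{\kappa\to\infty}\kappa\,\sup_{\eta>0}\big(1-\rho^*(\eta,\beta/\kappa,\beta)\big)=c\,t^*$.
\end{cor}
\begin{proof}
The choice $M=I$ shows that $t^*>0$. Replacing $(f_i,y)$ by $(\eta f_i,\eta y)$ shows that only $\eta\alpha$ and $t=\eta\beta$ matter, so we may take $\eta=1$. Since $\operatorname{tr}\cA_\beta=\operatorname{tr}\cA-t\operatorname{tr}B$, there is a $t_2$ such that $\lambda_\beta>1$ for $t\ge t_2$. By Theorem~\ref{th1}(i), $t^*\le t_2$.

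Theorem~\ref{th1}(ii) shows that the lower limit is at least $ct^*$. For the upper limit, fix $t_1>t^*$. For $t\le t_1$, we have $\rho^*\ge\lambda_\alpha=1-ct/\kappa+O(\kappa^{-2})$, uniformly in $t$. For $t_1\le t\le t_2$ and large $\kappa$, the class of functions contains the cycling problem that Theorem~\ref{th1}(iii) gives at $t_1$, so $\rho^*\ge1$. For $t\ge t_2$, we have $\rho^*\ge\lambda_\beta>1$.
\end{proof}

For a fixed $\kappa$, the algorithm may converge beyond the threshold. The next result covers every step-size and every $\kappa>1$.

\begin{theorem}\label{th2}
Let $\eta>0$ and $0<\alpha<\beta$. Then $\rho^*$ is the infimum of the $\rho>\lambda_\alpha$ for which some multiplier satisfies
\begin{equation}\label{cert}
M_i(\rho^2)>0\ \text{ for all }i,\qquad \He\Big[M(z)\Big(\eta G_\alpha(z)+\frac I{\beta-\alpha}\Big)\Big]\succ0\ \text{ on }|z|=\rho .
\end{equation}
\end{theorem}
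\begin{proof}
Suppose that \eqref{cert} holds. It still holds with $\beta-\alpha$ replaced by a slightly larger $b$. Apply Lemma~\ref{mult} to $w=u-\alpha e$, with $\tilde v=-(\eta G_\alpha+I/b)\tilde w+d$ and $d(k)=\cC\cA_\alpha^kX(0)$. This gives $0\le-\epsilon\|\tilde w\|_\rho^2+C\|\tilde w\|_\rho\|X(0)\|$ for some $\epsilon>0$. Hence $\|w\|_\rho\le C\|X(0)\|$. Since $\rho>\lambda_\alpha$, we get $\|X(k)\|\le C\rho^k\|X(0)\|$, so $\rho^*\le\rho$.

Now suppose that $\rho>\lambda_\alpha$ and that no multiplier satisfies \eqref{cert}. Put $T=\eta G_\alpha+I/(\beta-\alpha)$. Let $\Omega$ consist of the $(z,a,h)$ with $|z|=\rho$, $a\in\mathbb C^n$, $h\in[0,\infty)^n$ and $\|a\|^2+\sum_ih_i=1$. Define
\[
q_{i0}=\Re[\bar a_i(Ta)_i]+h_i,\qquad q_{ij}=\Re[(1-z^j)\bar a_i(Ta)_i]+(1-\rho^{2j})h_i\quad(j\ne0).
\]
The combination $\sum m_{ij}q_{ij}$ is positive on $\Omega$ exactly when \eqref{cert} holds. So Lemma~\ref{alt} gives a measure $\mu$. The inequalities $\int q_{i0}\,d\mu\le0$ show that $a$ is not zero almost everywhere.

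Regard $L^2(\mu;\mathbb C)$ as a real Hilbert space. In it, put $w(k)=z^ka$, $X(k)=z^k(zI-\cA_\alpha)^{-1}\cB a$ and $v(k)=-z^kTa$. Then $X(k+1)=\cA_\alpha X(k)+\cB w(k)$ and $v=\cC X-w/(\beta-\alpha)$. The inequalities $\int q_{ij}\,d\mu\le0$ say that the triples $(v_i(k),w_i(k),\rho^{2k}\int h_i\,d\mu)$, together with $(0,0,0)$, satisfy the hypothesis of Lemma~\ref{interp}.

For any $K$, apply that lemma, with $b=\beta-\alpha$, in the finite-dimensional span of all the vectors with $k\le K$. Adding $\alpha\|x\|^2/2$ to the resulting functions gives a run under Assumption~\ref{a3} with $\|X(k)\|=\rho^k\|X(0)\|$ for $k\le K$. Here $X(0)\ne0$, because $w(0)\ne0$. Hence $\rho^*\ge\rho$. Together with $\rho^*\ge\lambda_\alpha$, this proves the theorem.
\end{proof}

We turn to explicit bounds. Let $K_A,K_B$ and $\sigma_A,\sigma_B<1$ be any constants such that
\begin{equation}\label{mixing}
\|A^k-A_\infty\|\le K_A\sigma_A^k,\qquad\|B^k-B_\infty\|\le K_B\sigma_B^k\qquad(k\ge0).
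\end{equation}
Put $\delta_A=1-\sigma_A$, $\delta_B=1-\sigma_B$ and $\Gamma=K_AK_B/(\delta_A\delta_B)$.

\begin{theorem}\label{th3}
Let $\eta\beta\le1/(10\Gamma)$. There is a $C=C(A,B,\eta,\beta)$ such that, under Assumption~\ref{a2},
\[
\|X(k)\|\le C(1-\eta c\alpha)^{k/2}\|X(0)\| .
\]
In particular, $t^*\ge1/(10\Gamma)$, and the step-size $\eta=1/(10\beta\Gamma)$ gives $\rho^*\le1-c/(20\Gamma\kappa)$. Conversely, $\rho^*\ge1-2\eta c\alpha$ whenever $\eta\alpha\le1/(10\Gamma)$.
\end{theorem}
\begin{proof}
A projection other than $0$ and $I$ has the same norm as its complement \cite{szyld}. So $\|A_\infty\|\le K_A$, $\|B_\infty\|\le K_B$ and $c\le K_AK_B$. Under either hypothesis, $\eta c\alpha\le\delta_A\delta_B/10$. By \eqref{mixing}, we have $\|R_A\|\le K_A/(|z|-\sigma_A)$ and $\|R_BB\|\le K_B/(|z|-\sigma_B)$. With $\rho=\sqrt{1-\eta c\alpha}$, Eq.~\eqref{H} then gives
\begin{equation}\label{Hb}
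\|H(z)\|<5\Gamma\qquad\text{for }|z|=\rho\text{ and for real }z\in[1-2\eta c\alpha,1].
\end{equation}
Indeed, the two bounds obtained are $(2/0.9+2/0.81)\Gamma$ and $(2/0.8+0.2/0.64)\Gamma$.

Use Lemma~\ref{slow} with $\theta=0$ and $\sigma=1-\delta_A\delta_B/2$, so that $e-\zeta=-\eta Hu+d$ and $\|d\|_\rho\le C\|X(0)\|$. Let $U_K=\sum_{k\le K}\rho^{-2k}\|u(k)\|^2$. Causality and \eqref{Hb} give
\[
\beta\sum_{k\le K}\rho^{-2k}\|e(k)-\zeta(k)\|^2\le50\beta\eta^2\Gamma^2U_K+2\beta\|d\|_\rho^2\le\frac{U_K}{2\beta}+2\beta\|d\|_\rho^2 .
\]
Multiply Lemma~\ref{descent} by $\rho^{-2k}$, sum over $k\le K$, and use $\eta c\le1/(10\beta)$:
\[
\rho^{-2K}\|\zeta(K+1)\|^2+\frac{2\eta c}{5\beta}U_K\le\|\zeta(0)\|^2+2\eta c\beta\|d\|_\rho^2 .
\]
The upper bound now follows from \eqref{rest}, and the bound on $t^*$ follows from Theorem~\ref{th1}(iii).

For the lower bound, let $z\in[1-2\eta c\alpha,1]$. By \eqref{Hb}, the number $\chi(z)=\one^\top(I+\eta\alpha H(z))^{-1}\one/n$ lies in $(0,2)$. So $z-1+\eta c\alpha\chi(z)$ vanishes at an interior point of this interval. At that point $I+\eta\alpha G(z)$ is singular, by \eqref{G}. Eqs.~\eqref{det} and \eqref{quad} give $\rho^*\ge\lambda_\alpha\ge1-2\eta c\alpha$.
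\end{proof}

\section{Examples}\label{s4}
Our first family of networks shows that Theorem~\ref{th3} cannot be improved in any of its parameters.

\begin{theorem}\label{th4}
Let $K_A,K_B\ge8$, $\sigma_A,\sigma_B\in[\frac12,1)$ and $0<c\le K_AK_B/16$. There is a network satisfying Assumption~\ref{a1} and \eqref{mixing}, with $n\pi_r^\top\pi_c=c$, for which $t^*\le96/\Gamma$ and
\[
\rho^*\ge1-\frac{192\,c}{\Gamma\kappa}\qquad\text{for all }\kappa\ge960\text{ and all }\eta>0 .
\]
\end{theorem}
\begin{proof}
Put $k_A=K_A/4$ and $k_B=K_B/4$. For a large $m$, let $a,b\in\R^m$ be the probability vectors with $a_1=k_A/\sqrt m$, $b_1=k_B/\sqrt m$, and all remaining entries of each vector equal. Let $\varsigma=(-1,1,\dots,1)^\top$, and let $\hat b_i=\varsigma_ib_i$. As $m\to\infty$, we have $m\|a\|^2\to k_A^2+1$, $m\|b\|^2\to k_B^2+1$, and
\[
\gamma:=-(\varsigma^\top\one)(a^\top\hat b)\to k_Ak_B-1 .
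\]
Fix a large $m$ such that $m\|a\|^2\le2k_A^2$, $m\|b\|^2\le2k_B^2$ and $\gamma-1\ge k_Ak_B/3$. Let $a',b'$ be positive probability vectors that obey the same two norm bounds, and let $0<\epsilon<1$.

There are $n=3m$ agents $(i,\tau)$, with $1\le i\le m$ and $\tau\in\{1,-1,0\}$. We define a row-stochastic $A_1$ and a column-stochastic $B_1$ as follows.
\begin{itemize}
\item For $\tau=\pm1$, row $(i,\tau)$ of $A_1$ has the entry $a_j$ in position $(j,-\tau)$. Row $(i,0)$ has $a_j'$ in position $(j,0)$.
\item For $\tau=\pm1$, column $(j,\tau)$ of $B_1$ has the entry $b_i$ in position $(i,-\varsigma_i\varsigma_j\tau)$. Column $(j,0)$ has $b_i'$ in position $(i,0)$.
\end{itemize}
The vectors $\pi_r=(\frac\epsilon2a,\frac\epsilon2a,(1-\epsilon)a')$ and $\pi_c=(\frac\epsilon2b,\frac\epsilon2b,(1-\epsilon)b')$ are stationary for $A_1$ and $B_1$. Define the positive matrices
\[
A=\sigma_AA_1+\delta_A\one\pi_r^\top,\qquad B=\sigma_BB_1+\delta_B\pi_c\one^\top .
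\]
Then $A^k-A_\infty=\sigma_A^k(A_1^k-A_\infty)$. For $k\ge1$, $A_1^k$ is a block permutation matrix with blocks $\one a^\top$ and $\one a'^\top$. So $\|A_1^k\|\le\sqrt2k_A$ for all $k\geq0$, while $\|A_\infty\|\le\sqrt6k_A$. This gives \eqref{mixing} for $A$. The same argument applies to $B$ after relabeling $(i,\tau)$ as $(i,\varsigma_i\tau)$.

The triples $(\epsilon,a',b')$ form a convex set. On it, $n\pi_r^\top\pi_c$ exceeds $k_Ak_B$ when $a'=a$, $b'=b$ and $\epsilon$ is small. It is arbitrarily small when $\epsilon$ is small and $a',b'$ are nearly uniform on disjoint halves. Hence it takes the prescribed value $c$.

The vectors of the form $x_{(i,\tau)}=\tau x_i$ make up an invariant subspace. On it, $A$ acts as $-\sigma_A\one a^\top$ and $B$ acts as $-\sigma_B\hat b\varsigma^\top$. So $G(z)$ has rank at most one there, with trace
\[
g(z)=-\frac{\sigma_B(z-1)}{z(z+\sigma_B)}\Big(1+\frac{\sigma_A\gamma}{z+\sigma_A}\Big).
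\]
In particular,
\[
g(-1)=-\frac{2\sigma_B(\sigma_A\gamma-\delta_A)}{\delta_A\delta_B}\le-\frac{\gamma-1}{2\delta_A\delta_B}\le-\frac\Gamma{96}.
\]
If $\eta\beta>96/\Gamma$, then $1+\eta\beta g(z)$ has a zero in $(-\infty,-1)$, since $g(-\infty)=0$. By \eqref{det} and \eqref{quad}, $\rho^*\ge\lambda_\beta>1$. Theorem~\ref{th1}(i) then gives $t^*\le96/\Gamma$. If $\eta\beta\le96/\Gamma$ and $\kappa\ge960$, then $\eta\alpha\le1/(10\Gamma)$. Theorem~\ref{th3} gives $\rho^*\ge1-2\eta c\alpha\ge1-192c/(\Gamma\kappa)$.
\end{proof}

On a particular network, $t^*$ can be much larger than $1/\Gamma$. Consider the directed ring on $n\ge8$ agents, with $A=B=(I+\Pi)/2$ and $\Pi$ the cyclic shift. Here $c=1$, and $\Gamma$ is at least of order $n^4$. We claim that
\[
\frac4{n^3}\le t^*\le\frac{2\pi^3}{n^3}.
\]
By Corollary~\ref{cor}, the best rate on the ring is therefore $1-\Theta(1/(n^3\kappa))$ for large $\kappa$.

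The eigenvalues of $A$ are $\lambda=e^{\mathrm i\phi}\cos\phi$, with $\phi=\pi k/n$ and $|k|\le n/2$. The matrix $G(z)$ is normal, with eigenvalues $g=\lambda(z-1)/(z-\lambda)^2$. Let $|z|=1$. For $k=0$, we have $\Re g=-1/2$. For $k\ne0$, we have $|z-\lambda|\ge4k^2/n^2$ and $|1-\lambda|\le\pi|k|/n$, so $|g|\le n^2/4+\pi n^3/16<n^3/4$. Thus $M=I$ satisfies \eqref{fdi} with $t=4/n^3$.

For the upper bound, take $\phi=\pi/n$ and $t=\eta\beta=2\phi^3$. The equation $1+tg=0$ has the root
\[
z=\lambda\Big(1-\frac t2+\sqrt{t^2/4-\mathrm i\,t\tan\phi}\Big).
\]
The square root has real part at least $\sqrt{t\phi/2}=\phi^2$. Hence $|z|\ge(1-\phi^2/2)(1+\phi^2-\phi^3)>1$ for $\phi\le\pi/8$. So $\lambda_\beta>1$, and Theorem~\ref{th1}(i) gives $t^*\le t$.

\section{Conclusions}\label{s5}
We have shown that, on every directed network, a single number $t^*$ separates geometric convergence of the AB algorithm from cycling. We have also characterized its exact worst-case rate, and given explicit bounds that are tight up to absolute constants. We have not decided the boundary case $\eta\beta=t^*$, nor whether the threshold is larger when the dimension $p$ is fixed. In general, $t^*$ is given by the convex condition \eqref{fdi} rather than in closed form.

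\end{document}
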